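\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\renewcommand{\phi}{\varphi}
\newcommand{\from}{\colon}
\newcommand{\restr}{\upharpoonright}
\newcommand{\LL}{\mathcal L}
\newcommand{\Lt}{L_{\theta\theta}}
\newcommand{\Cof}{\mathsf{Cof}_\kappa}
\newcommand{\Pow}{\mathcal P}
\DeclareMathOperator{\cf}{cf}
\DeclarePairedDelimiter{\set}{\{}{\}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem*{unnmdthm}{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem*{notation}{Notation}
\newtheorem{rem}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}
\newtheorem{assumption}[defin]{Assumption}

\title{On Compact Logics with Beth Definability\\ and $\Delta$-Interpolation}
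\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Makowsky asked whether a compact logic can have both the Beth property and $\Delta$-interpolation, yet fail Craig interpolation. We show that it can, assuming that there is an extendible cardinal with a strongly compact cardinal above it. Our logic is regular and is compact for theories of every cardinality.
\end{abstract}

\noindent The subject of this paper is the relationship between three definability properties of compact extensions of first-order logic.

A logic has \emph{Craig interpolation} if any two disjoint projective classes are separated by a sentence. Two classical consequences of this are \emph{$\Delta$-interpolation}, its restriction to complementary classes, and the \emph{Beth property}, which says that implicit definitions can be made explicit. First-order logic is compact and has all three properties. In~\cite{makowsky}, Makowsky asked whether there is a compact logic which has the two consequences but not Craig interpolation itself.

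Each consequence on its own is known to be compatible with compactness beyond first-order logic. Shelah~\cite{shelahcof} proved that cofinality quantifiers yield compact logics, and the $\Delta$-closure of a compact logic is compact~\cite{mss}. Closing under implicit definitions is harder, because one has to build models in which a given implicit definition has \emph{no} solution. The result closest to ours is again due to Shelah~\cite{shelahremarks}, who closed a cofinality logic under implicit definitions to obtain a compact logic with the Beth property and without Craig interpolation. Makowsky's question requires both closures at once. As far as we know, it has not been answered under any set-theoretic hypothesis.

We answer it positively from large cardinals. Section~\ref{sec:setup} introduces the generalised ultrapowers with which we work, and Section~\ref{sec:iterations} iterates them along linear orders. In Section~\ref{sec:logic} we define our logic as the set of infinitary sentences satisfying \L o\'s's Theorem for four kinds of such operations, and deduce the following from a closure theorem.

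\begin{unnmdthm}[Corollary~\ref{co:main}]
Suppose that there is an extendible cardinal with a strongly compact cardinal above it. Then there is a regular, fully compact logic which has the Beth property and $\Delta$-interpolation, but not Craig interpolation.
\end{unnmdthm}

\noindent The hypothesis follows from the existence of two extendible cardinals, hence from Vop\v enka's Principle. We do not know whether it can be removed.

The closure theorem is proven in Sections~\ref{sec:above}--\ref{sec:crossing}. The solution of an implicit definition is fixed by every automorphism, so we look for elementary extensions in which all relations which are not internal can be moved. Sections~\ref{sec:above} and~\ref{sec:below} do this above and below the extendible cardinal $\kappa$. The main work is in Section~\ref{sec:crossing}, which deals with extensions that enlarge $\kappa$ itself while preserving the quantifier `has cofinality $\kappa$'.

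\section{Set-Up}\label{sec:setup}

We follow the conventions of~\cite{ebbinghaus}. Vocabularies may be many-sorted. A logic is \emph{regular} iff it contains first-order logic and is closed under Boolean operations, first-order quantification, relativisation and substitution. It is \emph{compact} iff every finitely satisfiable set of sentences, of any cardinality, has a model. A \emph{projective class} is the class of reducts of the models of a sentence, where taking reducts may forget sorts. Free variables are treated as new constants.

A sentence $\psi(R)$ in a vocabulary $\tau\cup\set R$ is an \emph{implicit definition} iff on every $\tau$-structure at most one relation $R$ satisfies it. We call such an $R$ the \emph{solution}, and write $\exists R\,\psi$ for the class of structures having one. The Beth property asks for a $\tau$-formula which defines the solution whenever it exists.

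\begin{assumption}\label{ass}
Throughout, $\kappa$ is extendible and $\theta>\kappa$ is strongly compact.
\end{assumption}

\begin{fact}[see {\cite[Sections~4, 22 and~23]{kanamori}}]
For every $\alpha>\kappa$ there is an elementary $j\from V_\alpha\to V_\beta$ with critical point $\kappa$ and $j(\kappa)>\alpha$. The cardinal $\kappa$ is strongly compact, and there is a proper class of measurable cardinals. If $\mu$ is strongly compact, then every $\mu$-complete filter extends to a $\mu$-complete ultrafilter, and every unsatisfiable $L_{\mu\mu}$-theory has an unsatisfiable subset of size less than $\mu$.
\end{fact}

\begin{notation}
We write $\Cof$ for the class of total preorders of cofinality $\kappa$. It is definable in $\Lt$.
\end{notation}

The next definition is a functorial form of Keisler's limit ultrapowers~\cite{keisler}.

\begin{defin}
A \emph{limit power} is a functor $F$ from sets to sets which preserves finite limits and finite disjoint unions and has a \emph{width}, that is, an infinite cardinal $\nu$ such that every element of every $F(X)$ is of the form $F(f)(s)$, with $f\from\nu\to X$ and $s\in F(\nu)$. It has \emph{size less than $\mu$} iff it has a width $\nu<\mu$ with $\lvert F(\nu)\rvert<\mu$.
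\end{defin}

\begin{rem}
A limit power preserves products, Boolean operations on subsets, and images. Hence $X\subseteq F(X)$ canonically, and $F(M)$ is an elementary extension of $M$ for every structure $M$. Natural transformations between limit powers preserve and reflect all relations, and we call them \emph{embeddings}. Ultrapowers are limit powers, and we use the same letter for an ultrafilter and its ultrapower. Limit powers are closed under composition and directed colimits. Each is coded by a set, namely $F(\nu)$ together with the $F(A)$ for $A\subseteq \nu^n$, so we may quantify over them.
\end{rem}

\begin{defin}
Let $F$ be a limit power, $(M_x)_{x\in X}$ a family of structures, and $a\in F(X)$. The \emph{fibre} $M_a$ is the structure induced on those elements of $F(\bigsqcup_x M_x)$ which project to $a$. A class $\mathcal K$, or a sentence defining it, is \emph{$F$-absolute} iff for all such families and all $a$
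\[
M_a\in\mathcal K\iff a\in F(\set{x\in X\mid M_x\in \mathcal K})
\]
It is \emph{$F$-invariant} iff $M\in\mathcal K\iff F(M)\in \mathcal K$ for all $M$. A subset of $F(X)$ is \emph{internal} iff it is of the form $[r]\coloneqq\set{b\mid (b,r)\in F(\in)}$ for some $r\in F(\Pow(X))$.
\end{defin}

If $F$ is an ultrapower, then fibres are ultraproducts and absoluteness is \L o\'s's Theorem. Invariance is the special case of absoluteness where $X$ is a singleton. An $n$-ary relation on $M_a$ is a subset of $F(X^{(n)})$, where $X^{(n)}\coloneqq\bigsqcup_x M_x^n$, so it makes sense to ask whether it is internal.

\begin{lemma}\label{lemma:closure}
Let $F$ be a limit power.
\begin{enumerate}
\item\label{point:regular} The $F$-absolute classes include the first-order ones, and are closed under Boolean operations, first-order quantification, relativisation and substitution.
\item\label{point:delta} If a class and its complement both consist of the reducts of an $F$-absolute class, then they are $F$-absolute.
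\item\label{point:internal} Let $\psi(R)$ be an $F$-absolute implicit definition. If every solution on a fibre is internal, then $\exists R\,\psi$ is $F$-absolute.
\end{enumerate}
\end{lemma}
\begin{proof}
A formula is $F$-absolute precisely when the relation it defines in $M_a$ is always the fibre at $a$ of the relations it defines in the $M_x$. Since $F$ preserves Boolean operations and images, this gives~\ref{point:regular}.

Let $\mathcal K$ consist of the reducts of an $F$-absolute class. By choosing a suitable expansion of each $M_x\in\mathcal K$, we see that $a\in F(\set{x\mid M_x\in\mathcal K})$ implies $M_a\in\mathcal K$. This gives~\ref{point:delta} and one implication of~\ref{point:internal}. For the other, let $[r]$ be the solution on $M_a$. Then $(M_a,[r])$ is the fibre at $(a,r)$ of the family $(M_x,S\cap M_x^n)$, indexed by $(x,S)\in X\times\Pow(X^{(n)})$. Apply absoluteness of $\psi$ and project to $X$.
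\end{proof}

\begin{defin}
Let $\mu$ be inaccessible. A \emph{$\mu$-layer} is a limit power $G$ which preserves products of fewer than $\mu$ factors and satisfies $G(Z)=Z$ whenever $\lvert Z\rvert<\mu$.
\end{defin}

Every $\mu$-complete ultrapower is a $\mu$-layer, and $\mu$-layers are closed under composition. By the usual induction, every sentence of $L_{\mu\mu}$ is absolute for $\mu$-layers.

\begin{lemma}\label{lemma:fubini}
Let $G$ be a $\mu$-layer, $\Psi$ a limit power of size less than $\mu$, and $a\in G(X)$. The fibre at $a$ of $(\Psi(M_x))_{x\in X}$ is isomorphic to $\Psi(M_a)$, naturally in $G$.
\end{lemma}
\begin{proof}
Let $\nu<\mu$ be a width of $\Psi$. For any $M$, the elements of $\Psi(M)$ are named by the pairs $(f,s)\in M^\nu\times\Psi(\nu)$. An atomic formula holds of $(f_i,s_i)_{i<n}$ iff $\bar s\in\Psi(A)$, where $A$ is the set of $\bar\eta\in\nu^n$ such that it holds of $(f_i(\eta_i))_{i<n}$. Now $G$ fixes $\nu$, $\Psi(\nu)$ and $\Pow(\nu^n)$, and the fibre at $a$ of $(M_x^\nu)_x$ is $M_a^\nu$. So the two structures have the same description.
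\end{proof}

\section{Iterations}\label{sec:iterations}

We iterate with finite supports along arbitrary linear orders, as in Gaifman's work~\cite{gaifman}.

\begin{defin}
A \emph{coloured order} is a linear order $I$ with a limit power $F_i$, its \emph{colour}, attached to each $i\in I$. For $s=\set{i_1<\dots<i_n}\subseteq I$ let $T_s\coloneqq F_{i_1}\circ\dots\circ F_{i_n}$. The inclusions $X\subseteq F_i(X)$ induce embeddings $T_s\to T_{s'}$ for $s\subseteq s'$, and $T_I$ is the colimit of the $T_s$. Elements of $T_s(X)\subseteq T_I(X)$ are said to have \emph{support} $s$.
\end{defin}

Isomorphisms of coloured orders are required to preserve colours. Note that $T_s$ only depends on the word of colours of $s$. So $T_I$ is functorial in $I$ and commutes with directed unions of orders, and automorphisms of $I$ induce natural automorphisms of $T_I$.

Call a limit power $F$ \emph{continuous at} $\nu$ iff $\nu$ is cofinal in $F(\nu)$. This holds if $F(\nu)=\nu$, or if $\nu$ is regular and larger than a width of $F$. A non-principal $\mu$-complete ultrafilter on $\mu$ is continuous at every regular cardinal except $\mu$.

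\begin{lemma}\label{lemma:iteration}
Let $I$ and $J$ be coloured orders.
\begin{enumerate}
\item\label{point:compose} If the colours of $J$ are $\mu$-layers and $I$ has fewer than $\mu$ colours, then $T_J\circ T_I\cong T_{J+T_J(I)}$, by an isomorphism which identifies $T_t\circ T_s$ with $T_{t\cup s}$ for all finite $t\subseteq J$ and $s\subseteq I$. If moreover $\lvert I\rvert<\mu$, then $T_J\circ T_I\cong T_{J+I}$.
\item\label{point:above} If $A$ is a preorder and $g\in T_{\set i}(A)$ lies strictly above $A$, then $g$ lies strictly above every element of $T_I(A)$ whose support is below $i$.
\item\label{point:cofinality} Suppose that $I$ has no last point and that each of its colours occurs cofinally. Let $A$ be a total preorder. If all colours are continuous at $\cf A$, then $A$ is cofinal in $T_I(A)$. Otherwise, $\cf T_I(A)=\cf I$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a word of colours $w$, let $I_w$ be the set of increasing tuples from $I$ with these colours. Then $T_I(X)$ is a quotient of $\bigsqcup_w T_w(X)\times I_w$, and whether two pairs are identified depends only on their first coordinates and on how their tuples interleave. The functor $G\coloneqq T_J$ fixes the set of words and the set of interleavings, and preserves products and quotients. Hence $G(T_I(X))$ is the colimit of the $G(T_s(X))$, for $s$ a finite subset of $G(I)$. This proves~\ref{point:compose}.

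For~\ref{point:above}, if $s$ is below $i$, apply $T_s$ to the statement that $g\in F_i(A)$ is strictly above $A$.

In the first case of~\ref{point:cofinality}, induction on $\lvert s\rvert$ shows that $A$ is cofinal in each $T_s(A)$. In the second, some colour adds an element strictly above $A$. By~\ref{point:above}, its copies at the points of that colour form a strictly increasing cofinal family.
\end{proof}

We now describe the orders along which we shall iterate.

\begin{defin}
A \emph{block} is a linear order $B$ of cofinality $\kappa$ for which there is an order $C$ of cofinality $\omega$ such that $B_{<b}\cong C$ and $B_{>b}\cong B$ for all $b\in B$.

Fix a partition of $\mathbb Q$ into two dense sets. Given limit powers $E$ and $U$ and a linear order $B$, give all points of $B$ the colour $U$. The \emph{shuffle} $\Omega(B)$ is obtained from $\mathbb Q$ by replacing each element of the first set with a point of colour $E$, and each element of the second with a copy of $B$.
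\end{defin}

Both $\Omega(B)+\Omega(B)$ and $\Omega(B)+B+\Omega(B)$ are again shuffles of $B$, and automorphisms of the partitioned rationals lift to the shuffle.

By Lemma~\ref{lemma:iteration}, applying one iteration to another may change the blocks of the latter. The next lemma lets us arrange that they turn into the blocks of the former.

\begin{lemma}\label{lemma:blocks}
Blocks exist. If $B$ is a block and $E$ is a $\kappa$-layer, and $U$ is a non-principal $\kappa$-complete ultrafilter on $\kappa$, then there is a block $B'$ such that $B'\cong T_{\Omega(B')+B'}(B)$.
\end{lemma}
\begin{proof}
Let $A$ be an ordered field of cofinality $\kappa$, and let $H\coloneqq\bigoplus_{n<\omega}A$ be ordered lexicographically. All open intervals of $A$ are isomorphic to $A$, so for every $b>0$ the interval $(0,b)$ of $H$ is isomorphic to $H_{>0}+H+H_{<0}$. Moreover $H_{<0}$ is a sum of $\omega$ copies of $H$. Hence $H_{>0}$ is a block.

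For a linear order $X$, let $\Phi(X)\coloneqq T_{\Omega(X)+X}(B)$. Fix $g\in U(B)$ above $B$, and for $x\in X$ let $g_x\in\Phi(X)$ be the copy of $g$ at the point $x$ of the final summand. If $X$ has no last point then, by Lemma~\ref{lemma:iteration}.\ref{point:above}, the map $x\mapsto g_x$ is a cofinal embedding $X\to\Phi(X)$. It follows that $\Phi$ sends cofinal embeddings between such orders to cofinal embeddings. Start with the embedding $\kappa\to\Phi(\kappa)$, apply $\Phi$ to it repeatedly, and let $B'$ be the colimit of
\[
\kappa\to\Phi(\kappa)\to\Phi^2(\kappa)\to\cdots
\]
Then $\cf B'=\kappa$, and $B'\cong\Phi(B')$ because $\Phi$ commutes with directed colimits. Finally, write $G\coloneqq T_{\Omega(B')+B'}$. Applying $G$ to a choice of isomorphisms witnessing that $B$ is a block, we get $G(B)_{<b}\cong G(C)$ and $G(B)_{>b}\cong G(B)$ for all $b\in G(B)$. Since $G(\omega)=\omega$, the order $G(C)$ has cofinality $\omega$.
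\end{proof}

\begin{defin}
An \emph{atom} is a coloured order $K$ of one of the following forms.
\begin{enumerate}[label=(A\arabic*)]
\item\label{atom:hom} $K$ has cofinality $\omega$, and $K_{<x}\cong K\cong K_{>x}$ for all $x\in K$.
\item\label{atom:shuffle} $K$ is $\Omega(B)$ or $B+\Omega(B)$, for some block $B$ and some choice of the two colours.
\end{enumerate}
A coloured order $K$ is \emph{mild} iff it is a finite sum of points and atoms and, for some inaccessible $\mu\ge\theta$, its colours are $\mu$-layers and $\lvert K\rvert<\mu$.
\end{defin}

\begin{rem}\label{rem:atoms}
Every atom has cofinality $\omega$, and each of its colours occurs cofinally. The order $C$ associated with a block satisfies~\ref{atom:hom}. At any of its points $x$, the shuffle $\Omega=\Omega(B)$ splits as $\Omega+\set x+\Omega$ or as $\Omega+C+\set x+(B+\Omega)$, while $B$ splits as $C+\set x+B$. Therefore, if $K$ is mild and $x\in K$, then $K_{<x}$ and $K_{>x}$ are mild.
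\end{rem}

\section{The Logic}\label{sec:logic}

We still need a colour which reflects the extendibility of $\kappa$.

For structures in a vocabulary of size at most $\theta$, define recursively $M\equiv_\xi N$ to mean that $M$ and $N$ satisfy the same atomic sentences and that, for all $\eta<\xi$, every expansion of either one by $\theta$ constants is $\equiv_\eta$ to an expansion of the other. By induction, $\equiv_\xi$ has at most $\beth_{\theta+\xi+1}$ classes in each such vocabulary. Set $\lambda\coloneqq\beth_{\theta+\theta+2}$. Then $\lambda^\theta=\lambda$, and there are at most $\lambda$ sets of $\equiv_\theta$-classes.

Let $\alpha>\lambda$ be inaccessible, and let $j\from V_\alpha\to V_\beta$ be elementary, with critical point $\kappa$ and $j(\kappa)>\alpha$. Define
\[
Y_j\coloneqq\set{j(f)(j\restr\theta,b)\mid f\from\theta^{<\kappa}\times\kappa\to V_\alpha,\ b<\lambda}
\]

\begin{lemma}\label{lemma:hull}
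The set $Y_j$ is an elementary substructure of $V_\beta$ which contains $\theta$ and the range of $j$, includes each of its elements of size at most $\lambda$, and is closed under $\theta$-sequences. If $N\in Y_j$ is a structure in a countable vocabulary, then $N\cap Y_j\equiv_\theta N$.
\end{lemma}
\begin{proof}
Elementarity follows from the Tarski--Vaught test, using G\"odel pairing to merge ordinals below $\lambda$. Clearly $Y_j$ contains the range of $j$, the map $j\restr\theta$, and all $b<\lambda$. So it contains $\theta$ and $\lambda$, and includes its elements of size at most $\lambda$. One of these is the set of all $\theta$-sequences from $\lambda$. Closure under $\theta$-sequences follows, because $(j(f_\xi))_{\xi<\theta}=j((f_\xi)_{\xi<\theta})\circ (j\restr\theta)$.

We show by induction on $\xi\le\theta$ that $(N\cap Y_j,\bar a)\equiv_\xi(N,\bar a)$ for all $\theta$-sequences $\bar a$ from $N\cap Y_j$. Let $\eta<\xi$. A further sequence from $N\cap Y_j$ is matched by itself. As for sequences from $N$, there is in $Y_j$ a set of representatives for their $\equiv_\eta$-classes over $\bar a$. It has size at most $\lambda$, so its members are sequences from $N\cap Y_j$.
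\end{proof}

Let $E_j(X)$ be the set of pairs $(f,b)$, with $f\from\theta^{<\kappa}\times\kappa\to X$ and $b<\lambda$, where $(f,b)$ and $(g,c)$ are identified iff
\[
(j\restr\theta,b,c)\in j(\set{(e,x,y)\mid f(e,x)=g(e,y)})
\]
For $X\in V_\alpha$ we have, naturally, $E_j(X)=j(X)\cap Y_j$. The functor $E_j$ depends only on which triples $(j\restr\theta,b,c)$ lie in which $j(A)$, for $A\subseteq\theta^{<\kappa}\times\kappa^2$. There is only a set of possibilities for this, so one of them occurs for arbitrarily large $\alpha$.

\begin{notation}
Fix $E$ such that $E=E_j$ for embeddings $j$ as above with arbitrarily large $\alpha$. By Lemma~\ref{lemma:hull}, it is a $\kappa$-layer of width $\theta$. Fix also a non-principal $\kappa$-complete ultrafilter $U$ on $\kappa$.
\end{notation}

\begin{defin}\label{defin:logic}
Consider the following four kinds of limit powers.
\begin{enumerate}[label=(\roman*)]
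\item \emph{Ultralimits}: colimits of chains $F_0\to F_1\to\cdots$, where $F_0$ is the identity and $F_{n+1}=D_n\circ F_n$ for some $\theta$-complete ultrafilter $D_n$.
\item \emph{Mild iterations}: the $T_K$ with $K$ mild.
\item \emph{Small limit powers}: those of size less than $\kappa$.
\item \emph{Crossing iterations}: the $T_I$ with $I=\Omega(B)+\set d+B$, where $B$ is a block, the colours of the shuffle are $E$ and $U$, and the colour of $d$ is any $\kappa$-complete ultrafilter.
\end{enumerate}
The logic $\LL$ consists of those sentences of $\Lt$ which mention finitely many symbols and sorts, and are absolute for all limit powers of these four kinds.
\end{defin}

The colour of $d$ may be principal, so each $T_{\Omega(B)+B}$ is a crossing iteration. By Lemma~\ref{lemma:closure}.\ref{point:regular}, $\LL$ is a regular logic.

\begin{thm}\label{thm:closure}
The following classes are definable in $\LL$.
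\begin{enumerate}
\item The class $\Cof$.
\item Every class which is projective in $\LL$ and has projective complement.
\item The class $\exists R\,\psi$, for every implicit definition $\psi(R)$ in $\LL$.
\end{enumerate}
\end{thm}

We postpone the proof, and first use the theorem to answer Makowsky's question.

\begin{co}\label{co:main}
Under Assumption~\ref{ass}, the regular logic $\LL$ is compact and has the Beth property and $\Delta$-interpolation, but it does not have Craig interpolation.
\end{co}
\begin{proof}
Theorem~\ref{thm:closure} gives $\Delta$-interpolation. If $\psi(R)$ is an implicit definition then so is $\psi\land R(\bar x)$, and $\exists R\,(\psi\land R(\bar x))$ defines the solution of $\psi$ whenever it exists. This gives the Beth property.

For compactness, let $\Sigma$ be a finitely satisfiable set of $\LL$-sentences, and let $X$ be the set of its subsets of size less than $\kappa$. Ultrapowers over fewer than $\kappa$ indices are small, so the usual ultraproduct argument yields a model $M_x$ of each $x\in X$. Let $D$ be a $\kappa$-complete ultrafilter on $X$ containing $\set{x\mid \phi\in x}$ for all $\phi\in\Sigma$. Form a crossing iteration in which $d$ has colour $D$, and let $a\in T_{\set d}(X)$ be the class of the identity map. By absoluteness, $M_a\vDash\Sigma$.

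It remains to refute interpolation. Let $\mathcal K_1$ be the class of partial orders which have a cofinal chain of cofinality different from $\kappa$. Let $\mathcal K_2$ be the class of partial orders which extend to a total preorder of cofinality $\kappa$. Both are projective, because $\Cof$ is definable. They are disjoint, because a monotone cofinal map from a chain to a total preorder without a maximum preserves cofinality.

Choose distinct measurable cardinals $\mu_\xi\ge\theta$, for $\xi<\kappa$, with non-principal $\mu_\xi$-complete ultrafilters $D_\xi$ on them, and order $P\coloneqq\prod_{\xi<\kappa}\mu_\xi$ pointwise. We find mild orders $K_1$ and $K_2$ with $T_{K_i}(P)\in\mathcal K_i$. Both structures satisfy the same $\LL$-sentences as $P$, so no sentence separates $\mathcal K_1$ from $\mathcal K_2$.

Since $P$ is $\theta$-directed, it carries a $\theta$-complete ultrafilter containing all sets $\set{y\mid y>x}$. Let $K_1$ be $\mathbb Q$ with this single colour. By Lemma~\ref{lemma:iteration}.\ref{point:above}, $T_{K_1}(P)$ has a cofinal chain of type $\mathbb Q$.

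For $K_2$, consider the first-order theory of a linear order with disjoint non-empty predicates $(Q_\xi)_{\xi<\kappa}$ and two binary functions which provide, for each $x$, predicate-preserving isomorphisms from the whole order onto its parts below and above $x$. Each finite subtheory has a model on $\mathbb Q$. Let $K_2$ be the union of an elementary $\omega$-chain of models of size $\kappa$, each bounded in the next. Give the points of $Q_\xi$ colour $D_\xi$, and any remaining points colour $D_0$. Then $K_2$ satisfies~\ref{atom:hom} and is mild.

For $y\in T_{K_2}(P)$, let $c(y)$ be the set of $\xi<\kappa$ such that the $\xi$-th coordinate of $y$ lies above all of $\mu_\xi$. Since $D_\eta$ is continuous at $\mu_\xi$ for $\eta\ne\xi$, the set $c(y)$ only contains indices of colours occurring in the support of $y$, hence is finite. The map $c$ is monotone, and every $\xi$ belongs to some $c(y)$. So $y\mapsto\sup c(y)$ is a monotone cofinal map to $\kappa$, and $T_{K_2}(P)\in\mathcal K_2$.
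\end{proof}

\section{Ultralimits and Mild Iterations}\label{sec:above}

We begin the proof of Theorem~\ref{thm:closure} with the first two kinds of limit powers. The following lemma is an infinitary form of Kochen's theorem on ultralimits~\cite{kochen}. Results of this type for strongly compact cardinals are due to Shelah~\cite{shelahlimit}; we include the short argument.

\begin{lemma}\label{lemma:zigzag}
Let $N$ and $N'$ be the unions of $\Lt$-elementary chains $(N_n)_{n<\omega}$ and $(N'_n)_{n<\omega}$. If $N_0$ and $N_0'$ are $\Lt$-equivalent, then $F(N)\cong F'(N')$ for some ultralimits $F$ and $F'$.
\end{lemma}
\begin{proof}
If $A$ and $A'$ are $\Lt$-equivalent, in a vocabulary with any number of constants, then $A$ embeds $\Lt$-elementarily in a $\theta$-complete ultrapower of $A'$. To see this, realise in $A'$ each part of the $\Lt$-diagram of $A$ of size less than $\theta$, and use a fine $\theta$-complete ultrafilter on the set of these parts.

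Apply this alternately on the two sides, each time naming the range of the previous embedding by constants. We obtain the ultrafilters of $F$ and $F'$, together with $\Lt$-elementary embeddings
\[
N_0\to F'_1(N'_1)\to F_1(N_1)\to F'_2(N'_2)\to F_2(N_2)\to\cdots
\]
in which any two consecutive maps compose to the canonical one. Countably complete ultrapowers commute with countable unions, so the colimit is both $F(N)$ and $F'(N')$.
\end{proof}

\begin{pr}\label{pr:definable}
Any two disjoint classes which are projective in $\LL$ are separated by a sentence of $\Lt$. Consequently, all classes in Theorem~\ref{thm:closure} are definable in $\Lt$.
\end{pr}
\begin{proof}
Let $\psi_1$ and $\psi_2$ define the two classes projectively. Both classes are closed under ultralimits so, by Lemma~\ref{lemma:zigzag}, no member of one is $\Lt$-equivalent to a member of the other. By strong compactness, each member of the first class satisfies an $\Lt$-sentence inconsistent with $\psi_2$. By strong compactness again, $\psi_1$ implies the disjunction of fewer than $\theta$ of these sentences, and this disjunction separates the classes.

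If $\psi(R)$ is an implicit definition, let $\rho(\bar x)$ separate $\exists R\,(\psi\land R(\bar x))$ from $\exists R\,(\psi\land\neg R(\bar x))$. Then $\exists R\,\psi$ is defined by substituting $\rho$ for $R$ in $\psi$.
\end{proof}

For the rest of the paper, $\psi(R)$ is an arbitrary implicit definition in $\LL$, and $R$ is $n$-ary.

\begin{pr}\label{pr:ultralimits}
The classes $\Cof$ and $\exists R\,\psi$ are absolute for ultralimits.
\end{pr}
\begin{proof}
If $F$ is an ultralimit and $a\in F(X)$, then $a$ lies in some $F_k(X)$, and $F=F'\circ F_k$ for an ultralimit $F'$. Both classes are $F_k$-absolute by Proposition~\ref{pr:definable}. So it is enough to prove that they are invariant under ultralimits.

A total preorder $A$ of cofinality less than $\theta$ is cofinal in $F(A)$. If $\cf A\ge\theta$, the same holds of each $F_k(A)$, so $\cf F(A)$ is either $\omega$ or at least $\theta$.

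If $R$ is the solution on $M$, then $F(R)$ is the solution on $F(M)$. Conversely, let $R$ be the solution on $N\coloneqq F(M)$. Let $b\in F_k(M^n)$, write $G\coloneqq F_k$, and let $b'$ be the image of $b$ under $G(M)\subseteq G(N)$. The structures $(N,b)$ and $(G(N),b')$ are the unions of the $\Lt$-elementary chains $(F_l(M),b)_{l\ge k}$ and $(GF_l(M),b')_{l\ge0}$, whose first terms coincide. So they have isomorphic ultralimits. The isomorphism must match the two solutions, which are the ultralimits of $R$ and of $G(R)$. Hence
\[
b\in R\iff b'\in G(R)\iff b\in G(R\cap M^n)
\]
Thus $R=F(R\cap M^n)$, and $R\cap M^n$ is a solution on $M$ because $\psi$ is $F$-invariant.
\end{proof}

For mild iterations, the necessary symmetries come from the index order.

\begin{defin}
A limit power $G$ \emph{absorbs} $F$ iff for every $b\in F(X)\subseteq GF(X)$ there is a natural automorphism of $G\circ F$ which sends $b$ into $G(X)\subseteq GF(X)$.
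\end{defin}

\begin{lemma}\label{lemma:absorb}
Suppose that $G$ absorbs $F$. If $S\subseteq F(X)$ and $G(S)$ is preserved by all natural automorphisms of $G\circ F$, then $S=F(S\cap X)$.
\end{lemma}
\begin{proof}
Given $b\in F(X)$, choose $\sigma$ with $\sigma b\in G(X)$. Then $b\in S$ iff $\sigma b\in G(S)$, iff $\sigma b\in G(S\cap X)$. By naturality, the set $F(S\cap X)$ also satisfies the hypothesis on $S$, and it has the same intersection with $X$. So it contains $b$ iff $S$ does.
\end{proof}

\begin{lemma}\label{lemma:absorbed}
Let $K$ be an atom, or a block with a single colour. Suppose that, for some inaccessible $\mu\ge\theta$, its colours are $\mu$-layers and $\lvert K\rvert<\mu$. Then some mild iteration absorbs $T_K$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:iteration}.\ref{point:compose}, it suffices to find a mild $K_0$, with colours among those of $K$, such that each finite $s\subseteq K$ is moved into $K_0$ by an automorphism of $K_0+K$.

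In case~\ref{atom:hom} take $K_0=K+\set x$, for any $x\in K$. Then $K_0+K\cong K$, and in $K$ any two finite s\nobreak ets with the same word of colours are conjugate, since all their complementary intervals are isomorphic to $K$. For a block $B$ take $K_0=C+\set x$, and apply the previous case to $C+\set x+B_{<b}$, with $b$ above $s$. In case~\ref{atom:shuffle} take $K_0=\Omega(B)$. Then $K_0+K$ is a shuffle, and $s$ meets only finitely many of its summands.
\end{proof}

\begin{pr}\label{pr:mild}
The classes $\Cof$ and $\exists R\,\psi$ are absolute for mild iterations.
\end{pr}
\begin{proof}
First, both classes are $T_K$-invariant when $K$ is a mild atom. For $\Cof$ this follows from Lemma~\ref{lemma:iteration}.\ref{point:cofinality}, since all colours are continuous at $\kappa$ and $\cf K=\omega$. For $\exists R\,\psi$, let $R$ be the solution on $T_K(M)$, and let $G$ be a mild iteration absorbing $T_K$. Then $G(R)$ is the solution on $GT_K(M)$, so it is preserved by every automorphism. By Lemma~\ref{lemma:absorb} we have $R=T_K(R\cap M^n)$, so $M$ has a solution. The converse is clear.

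Both classes are absolute for $\theta$-layers by Proposition~\ref{pr:definable}. It follows that they are invariant under all mild iterations, since these are finite compositions of layers and iterations along atoms.

Now let $K$ be mild and $a\in T_K(X)$. We prove the equivalence defining absoluteness by induction on the size of a support $s$ of $a$. If $s$ is empty, it amounts to invariance. Otherwise, let $i=\min s$, so that
\[
T_K\cong T_{K_{<i}}\circ F_i\circ T_{K_{>i}}
\]
where both $K_{<i}$ and $K_{>i}$ are mild by Remark~\ref{rem:atoms}. Consider the family of $T_{K_{>i}}$-fibres $M_b$, for $b\in T_{s\setminus\set i}(X)$. The structure $M_a$ is obtained by taking the $F_i$-fibre of this family at $a$, and then applying $T_{K_{<i}}$. Conclude by using, in turn, the inductive hypothesis, $F_i$-absoluteness, and $T_{K_{<i}}$-invariance.
\end{proof}

\section{Small Limit Powers}\label{sec:below}

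Since $\kappa$ is inaccessible, small limit powers are closed under composition and under colimits of $\omega$-chains, and they send sets of size less than $\kappa$ to sets of size less than $\kappa$.

\begin{lemma}\label{lemma:smallzigzag}
Let $\iota_1,\iota_2\from A\to H$ be embeddings of small limit powers. There are small $G_1,G_2$ and a natural isomorphism $\sigma\from G_1H\to G_2H$ with $\sigma\iota_1=\iota_2$.
\end{lemma}
\begin{proof}
Suppose that $A\to H$ and $A\to H'$ are embeddings of small limit powers, with common width $\nu<\kappa$. View $A(\nu)$, $H(\nu)$ and $H'(\nu)$ as elementary extensions of $\nu$ equipped with all finitary relations. By Frayne's Lemma~\cite{fms}, there is an elementary embedding $e\from H'(\nu)\to DH(\nu)$ over $A(\nu)$, where $D$ is an ultrafilter on the set of finite parts of the elementary diagram of $H'(\nu)$. In particular, $D$ is small. The rule $H'(f)(s)\mapsto DH(f)(e(s))$ extends $e$ to an embedding $H'\to DH$ over $A$.

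Starting from $\iota_1$ and $\iota_2$, apply this alternately on the two sides $\omega$ times, as in Lemma~\ref{lemma:zigzag}, and take colimits.
\end{proof}

\begin{pr}\label{pr:small}
The classes $\Cof$ and $\exists R\,\psi$ are absolute for small limit powers.
\end{pr}
\begin{proof}
Let $F$ be small, of width $\nu<\kappa$, and let $a\in F(X)$. For $\Cof$, we may assume that $\lvert X\rvert\le\nu$ and that the $M_x$ are total preorders whose cofinalities are all less than, all equal to, or all greater than $\kappa$. In the first case $M_a$ has a cofinal subset of size less than $\kappa$. In the second it has a cofinal copy of $F(\kappa)$, in which $\kappa$ is cofinal. In the third, any $\kappa$ elements of $M_a$ lie in $F(Z)$ for some $Z\subseteq\bigsqcup_xM_x$ of size at most $\kappa$, and a choice of strict upper bounds for the sets $Z\cap M_x$ yields one for these elements.

Let $R\subseteq F(X^{(n)})$ be the solution on $M_a$. By Lemma~\ref{lemma:closure}.\ref{point:internal}, we have to show that $R$ is internal.

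We first claim that, if $Z\subseteq X^{(n)}$ has size less than $\kappa$, then $R$ agrees on $F(Z)$ with an internal set. Suppose not. Internal sets form a Boolean algebra, so there is an ultrafilter $D$ on $(F(Z)\cap R)\times(F(Z)\setminus R)$ containing, for each internal set, the set of pairs which it does not separate. The two projections give $b_1\in D(R)$ and $b_2\notin D(R)$ such that $b_1\in D(S)\iff b_2\in D(S)$ for all internal $S$. In particular, both are tuples from $D(M_a)$.

Put $H\coloneqq D\circ F$, and let $A\subseteq H$ be the limit power consisting of all elements $H(f)(c,b_1)$, with $c$ in a value of $F$. By the choice of $D$, replacing $b_1$ with $b_2$ is a well-defined embedding $A\to H$. Apply Lemma~\ref{lemma:smallzigzag} to this embedding and the inclusion. The resulting $\sigma$ fixes $a$, so it induces an isomorphism $G_1D(M_a)\to G_2D(M_a)$, which sends $b_1$ to $b_2$. But it must also send the solution $G_1D(R)$ to the solution $G_2D(R)$. This contradiction proves the claim.

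For each such $Z$, choose $f_Z\from\nu\to\Pow(X^{(n)})$ and $s_Z\in F(\nu)$ such that $R$ agrees with $[F(f_Z)(s_Z)]$ on $F(Z)$. Fix a fine $\kappa$-complete ultrafilter on the set of all these $Z$. Almost all $s_Z$ are equal to a single $s$. Define
\[
f(\eta)\coloneqq\set{m\in X^{(n)}\mid m\in f_Z(\eta)\text{ for almost all }Z}
\]
Given $Z_0$ of size less than $\kappa$, almost every $Z$ includes $Z_0$ and satisfies $f_Z(\eta)\cap Z_0=f(\eta)\cap Z_0$ for all $\eta<\nu$. So $R$ agrees with $[F(f)(s)]$ on $F(Z_0)$. The sets $F(Z_0)$ cover $F(X^{(n)})$, hence $R=[F(f)(s)]$.
\end{proof}

\section{Crossing Iterations}\label{sec:crossing}

We analyse a crossing iteration by cutting its index order at a point of colour $E$. That point replaces all later colours with their images under an extendibility embedding, which brings them within the scope of Section~\ref{sec:above}. The earlier points are then handled by automorphisms.

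Let $K$ be a coloured order with finitely many colours, and let $t\subseteq K$ be finite. A \emph{system over $t$} is a functor $\mathbf N$ which assigns structures $N_u$ to finite orders $u\supseteq t$ with these colours, and embeddings of structures to embeddings over $t$. We only consider $N_u$ in a finite vocabulary. So we may view $\mathbf N$ as a single structure in a countable vocabulary, with sorts indexed by the isomorphism types of such $u$ over $t$. For a limit power $\Psi$, let $\Psi\mathbf N[K]$ be the colimit of the $\Psi(N_u)$, for $t\subseteq u\subseteq K$.

\begin{lemma}\label{lemma:systems}
If $\Psi$ has width $\theta$ and $\mathbf N\equiv_\theta\mathbf N'$, then $\Psi\mathbf N[K]$ and $\Psi\mathbf N'[K]$ are $\Lt$-equivalent.
\end{lemma}
\begin{proof}
Elements of $\Psi\mathbf N[K]$ are named by triples $(u,f,s)$, with $f\from\theta\to N_u$ and $s\in\Psi(\theta)$. As in Lemma~\ref{lemma:fubini}, the truth of an atomic formula at $(u_i,f_i,s_i)_i$ depends only on the $u_i$, the $s_i$, and the atomic type of the $f_i$ in $\mathbf N$. Answer a move consisting of fewer than $\theta$ triples by keeping the $u_i$ and the $s_i$, and replacing the $f_i$ as prescribed by $\mathbf N\equiv_\theta\mathbf N'$. This preserves all formulas of $\Lt$, as their quantifier ranks are less than $\theta$.
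\end{proof}

\begin{pr}\label{pr:reflection}
Let $T_I$ be a crossing iteration, with $I=\Omega(B)+\set d+B$, and let $p\in\Omega(B)$ have colour $E$. Let $\phi$ be a sentence of $\Lt$ in a finite vocabulary which is absolute for mild iterations, and let $(M_x)_{x\in X}$ be a family of structures. Then there is $z\in T_{\set p}(\Pow(X))$ such that, for all $a\in T_I(X)$ with support in $I_{\ge p}$,
\[
M_a\vDash\phi\iff a\in[z]
\]
If $\phi$ defines $\Cof$, then we may take $z=\set{x\in X\mid M_x\in\Cof}$.
\end{pr}
\begin{proof}
Write $\Psi\coloneqq T_{I_{<p}}$ and $K\coloneqq I_{>p}$. Then $\Psi$ has width $\theta$, and $K=K_0+B$ with $K_0\cong\Omega(B)+\set d$. Choose $j\from V_\alpha\to V_\beta$ with $E=E_j$ and with $\alpha$ so large that $V_\alpha$ contains all the objects mentioned so far, or their codes. Put $\mu\coloneqq j(\kappa)>\alpha$.

Let $T'$ denote iteration along suborders of $K$ in which the underlying order is unchanged, but each colour is replaced by its image under $j$. These images are $\mu$-layers, so $T'_{K_0}$ is a mild iteration and $T'_K\cong T'_{K_0}\circ T'_B$. Let $(M'_y)_{y\in j(X)}$ be the image of our family under $j$, and define
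\[
P_y\coloneqq\Psi(M'_y)\qquad z\coloneqq\set{y\in j(X)\mid T'_B(P_y)\vDash\phi}
\]

We first check that $z\in j(\Pow(X))\cap Y_j=E(\Pow(X))$. For $y\in j(X)$, let $\mathbf M_y$ be the system $u\mapsto T'_u(M'_y)$ over $\emptyset$, in the single colour of $B$. Lemma~\ref{lemma:fubini} gives $T'_B(P_y)\cong\Psi\mathbf M_y[B]$. So, by Lemma~\ref{lemma:systems}, $z$ is a union of classes of the equivalence relation $\mathbf M_y\equiv_\theta\mathbf M_{y'}$. This relation belongs to $Y_j$, and there are at most $\lambda$ unions of its classes. Hence $z\in Y_j$.

Now let $t\subseteq K$ be finite, and let
\[
a\in T_{\set p\cup t}(X)=E(T_t(X))=T'_t(j(X))\cap Y_j
\]
Let $\mathbf N$ be the system over $t$ in which $N_u$ is the $T'_u$-fibre of $(M'_y)_y$ at $a$. It belongs to $Y_j$, and $N_u\cap Y_j$ is the $(E\circ T_u)$-fibre of $(M_x)_x$ at $a$. Therefore $M_a=\Psi(\mathbf N\cap Y_j)[K]$. By Lemmas~\ref{lemma:hull} and~\ref{lemma:systems}, this is $\Lt$-equivalent to $\Psi\mathbf N[K]$, which by Lemma~\ref{lemma:fubini} is the $T'_K$-fibre $P_a$. Since $\phi$ is $T'_{K_0}$-absolute, we obtain
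\[
M_a\vDash\phi\iff a\in T'_{K_0}(S),\qquad\text{where }S\coloneqq\set{b\in T'_B(j(X))\mid P_b\vDash\phi}
\]

By Lemma~\ref{lemma:absorbed}, some mild iteration $G$ absorbs $T'_B$. As $\phi$ is $G$-absolute, $G(S)$ is the set of points at which the $(G\circ T'_B)$-fibre of $(P_y)_y$ satisfies $\phi$, and this set is preserved by natural automorphisms. Lemma~\ref{lemma:absorb} yields $S=T'_B(z)$. Hence $M_a\vDash\phi$ iff $a\in T'_t(z)$, iff $(a,z)\in j(T_t(\in))$. Both $a$ and $z$ lie in $Y_j$, so this is equivalent to $(a,z)\in E(T_t(\in))$, that is, to $a\in[z]$.

For the last statement, we apply Lemma~\ref{lemma:iteration}.\ref{point:cofinality} twice to a total preorder $A$. The preorder $\Psi(A)$ has cofinality $\cf A$ or $\omega$. The value is $\omega$ if $\cf A=\kappa$, because of the colour $U$, and it is $\cf A$ if $\cf A>\theta$. Next, $T'_B$ changes cofinality $\mu$ to $\kappa$ and preserves all other cofinalities. So $T'_B(\Psi(A))$ has cofinality $\kappa$ precisely when $\cf A=\mu=j(\kappa)$. Thus $z=j(\set{x\mid M_x\in\Cof})$, which is the canonical image of this set in $E(\Pow(X))$.
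\end{proof}

\begin{pr}\label{pr:crossing}
The classes $\Cof$ and $\exists R\,\psi$ are absolute for crossing iterations.
\end{pr}
\begin{proof}
Let $F=T_I$ with $I=\Omega(B)+\set d+B$, let $(M_x)_{x\in X}$ be a family, and let $a\in F(X)$. Choose a point $p\in\Omega(B)$ of colour $E$ below a support of $a$. For $\Cof$, we are done by Proposition~\ref{pr:reflection}.

Let $R\subseteq F(X^{(n)})$ be the solution on $M_a$; we show that it is internal. By Propositions~\ref{pr:definable} and~\ref{pr:mild}, applied to $\psi\land R(\bar x)$, the formula $\exists R\,(\psi\land R(\bar x))$ is equivalent to one of $\Lt$ and is absolute for mild iterations. Apply Proposition~\ref{pr:reflection} to it, and to the family of all $(M_x,\bar m)$, indexed by $X^{(n)}$. We obtain $z$ with support $\set p$ such that $R$ and the internal set $S\coloneqq[z]\cap M_a^n$ have the same elements with support in $I_{\ge p}$. We claim that $R=S$.

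Let $B'$ be given by Lemma~\ref{lemma:blocks}, and put $J\coloneqq\Omega(B')+B'$ and $G\coloneqq T_J$. Then $G$ is a crossing iteration, and $G(B)\cong B'$. By Lemma~\ref{lemma:iteration}.\ref{point:compose}, and since $G(\mathbb Q)=\mathbb Q$, the functor $G\circ F$ is the iteration along
\[
J+G(I)\cong\bigl(\Omega(B')+B'+\Omega(B')\bigr)+\set d+B'
\]
The bracketed part is a shuffle of $B'$.

Let $m\in M_a^n$ have support $v\cup u$, with $v\subseteq I_{<p}$ and $u\subseteq I_{\ge p}$. Some automorphism of $J+G(I)$ fixes all points from $p$ onwards and maps $v$ onto a set $v'\subseteq J$. The induced automorphism $\sigma$ of $G\circ F$ fixes $a$ and $z$. So it preserves $G(S)$, and it restricts to an automorphism of $G(M_a)$, which must preserve the solution $G(R)$.

Now $\sigma m\in T_{v'}(T_u(X^{(n)}))\subseteq G(T_u(X^{(n)}))$. On the latter set $G(R)$ and $G(S)$ agree, because $R$ and $S$ agree on $T_u(X^{(n)})$. Therefore
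\[
m\in R\iff\sigma m\in G(R)\iff\sigma m\in G(S)\iff m\in S
\]
So $R$ is internal, and Lemma~\ref{lemma:closure}.\ref{point:internal} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
All the classes in question are definable in $\Lt$ by Proposition~\ref{pr:definable}. Projective classes with projective complement are absolute for the four kinds of limit powers by Lemma~\ref{lemma:closure}.\ref{point:delta}. For $\Cof$ and $\exists R\,\psi$, this is the content of Propositions~\ref{pr:ultralimits}, \ref{pr:mild}, \ref{pr:small} and~\ref{pr:crossing}.
\end{proof}

\paragraph{Problems}
The following remain open.
\begin{enumerate}
\item Prove in $\mathsf{ZFC}$ that a logic as in Corollary~\ref{co:main} exists, or show that its existence has large cardinal strength.
\item Decide whether the logic with the quantifier `has cofinality $\omega$' has a compact extension with the Beth property and $\Delta$-interpolation.
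\end{enumerate}

\end{document}
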